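\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title[A short proof of compactness with sign-changing potentials]{A short proof of compactness for the singular mean field problem with sign-changing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the compactness theorem of De Marchis, L\'opez-Soriano and Ruiz for singular Liouville equations with a sign-changing potential on a closed surface. A single Pohozaev identity replaces both the method of moving planes and the quantization theory for positive potentials. The potentials need only converge in $C^1$, rather than in $C^{2,\alpha}$.
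\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed surface. The search for a conformal metric with given Gaussian curvature $K$, and with conical singularities of orders $\alpha_1,\dots,\alpha_m>-1$ at distinct points $p_1,\dots,p_m$, leads to the equation
\begin{equation}\label{mf}
-\Delta_g u=\lambda\left(\frac{Ke^{-h_m}e^{u}}{\int_\Sigma Ke^{-h_m}e^{u}\,dV_g}-\frac1{|\Sigma|}\right),
\qquad h_m=4\pi\sum_{j=1}^m\alpha_jG(\cdot,p_j),
\end{equation}
where $G$ is the Green function of $-\Delta_g$ with zero mean; see \cite{KW,Tr}. In the geometric problem $\lambda$ is fixed by the Gauss--Bonnet formula. The same equation describes vortices in self-dual gauge theories \cite{Ta}, where $\lambda$ is not subject to that constraint.

A basic question is for which $\lambda$ the solutions satisfy a priori bounds. For $K>0$ the answer comes from the work of Brezis and Merle \cite{BM}, Li and Shafrir \cite{LS} and Li \cite{Li}, extended to the singular case in \cite{BT,BMo}: blow-up forces $\lambda$ to lie in an explicit discrete set. When $K$ changes sign, the equation controls only the difference between the positive and negative parts of the nonlinear term. So the bound on the total mass, from which that theory starts, is missing. Blow-up can in fact occur at degenerate zeros of $K$, see \cite{BGS,DR}.

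De Marchis, L\'opez-Soriano and Ruiz \cite[Theorem 2.1]{DLR} proved that compactness persists when $K\in C^{2,\alpha}$ has nonvanishing gradient on its nodal set $\Gamma$ and no $p_j$ lies on $\Gamma$. Their existence and multiplicity results are deduced from this theorem by Morse theory. The proof develops a strategy of Chen and Li \cite{CL1,CL2}. It first establishes integral estimates away from $\Gamma$, and then pointwise, oscillation and gradient estimates where $K<0$. Next, a Kelvin transform makes $\Gamma$ locally convex, and moving planes, applied to an auxiliary function in a cone of directions, give an upper bound near $\Gamma$. Finally, the blow-up and quantization theorems for positive potentials are invoked. We know of no other proof. (A complementary result is due to Wu \cite{Wu}, whose text we have not been able to consult.)

In this paper we prove the compactness theorem without any of those pointwise estimates, and without quoting the theory for positive potentials. Write the equation as $-\Delta_gu=\nu-f$, with $\nu=Ke^{-h_m}e^u$, and let $M=\int_\Sigma e^{-h_m}e^u$ be the total mass. We first show that $\nu$, tested against a fixed smooth function, is only of size $\log(2+M)$. We then write a Pohozaev identity for a vector field that is conformal near $\Gamma$ and transversal to it. By transversality, the linear part of the identity controls $M$. By conformality, its quadratic part has a kernel that is smooth near $\Gamma\times\Gamma$. The outcome is
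\[
M\le C\log^2(2+M),
\]
so $M$ is bounded. The same identity, with a radial field, gives the mass of each concentration point.

Several ingredients are borrowed. Lemma \ref{lem:log} is a smooth, global variant of the use of Kato's inequality in \cite[Lemmas 3.3 and 3.4]{DLR}. Conformal fields enter this subject with the Kazdan--Warner identity \cite{KW}. Closest to our use of them is the work of L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR}, who use holomorphic fields to study boundary blow-up with unbounded mass when $K<0$. The symmetrization of the Green kernel comes from the theory of the Euler equations \cite{De,Sc}, and was applied to mass quantization by Ohtsuka and Suzuki \cite{OS}; Proposition \ref{prop:quant} follows their method. Lemma \ref{lem:BM} and the argument of Section \ref{sec:end} go back to \cite{BM}. What is new, to our knowledge, is the proof of the mass bound, Proposition \ref{prop:mass}.

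Section \ref{sec:main} contains the statement and some linear preliminaries. The mass bound and the quantization are proved in Section \ref{sec:mass}, and the theorem is deduced from them in Section \ref{sec:end}. We do not revisit the variational part of \cite{DLR}.

\section{Notation, main result and preliminaries}\label{sec:main}

Throughout, $(\Sigma,g)$ is a smooth, compact, connected surface without boundary, with distance $d$ and open balls $B_p(r)$. Integrals are taken with respect to $dV_g$, and over $\Sigma$ unless otherwise indicated. We write $\bar u$ for the mean value of $u$ and $\one_A$ for the indicator function of $A$. Constants $C,c>0$ may change from line to line, and never depend on $n$. We set
\[
w=e^{-h_m},\qquad P=\{p_1,\dots,p_m\},\qquad
\alpha(p)=\begin{cases}\alpha_j&\text{if }p=p_j,\\ 0&\text{if }p\notin P.\end{cases}
\]

\subsection{Main result}

Let $\Sigma^+=\{K>0\}$ and $\Gamma=\{K=0\}$. Our hypotheses are:
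\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} $K\in C^1(\Sigma)$ and $\nabla K\neq0$ on $\Gamma$;
\item\label{H2} $P\cap\Gamma=\emptyset$.
\end{enumerate}
The set of critical values is
\[
\Lambda=\Big\{8\pi k+\sum_{p\in J}8\pi(1+\alpha(p)):\ k\in\mathbb N\cup\{0\},\ J\subset P\cap\Sigma^+\Big\}\setminus\{0\}.
\]

\begin{theorem}\label{thm}
Let $\alpha_1,\dots,\alpha_m>-1$ and let $K$ satisfy \ref{H1}, \ref{H2}. Suppose that $K_n\to K$ in $C^1(\Sigma)$, that $f_n$ is bounded in $L^\infty(\Sigma)$, and that $u_n$ is a weak solution of
\begin{equation}\label{eq}
-\Delta_gu_n=K_nwe^{u_n}-f_n\qquad\text{in }\Sigma.
\end{equation}
Then one of the following holds:
\begin{enumerate}
\item $u_n$ is bounded in $L^\infty(\Sigma)$;
\item along a subsequence, $u_n\to-\infty$ uniformly;
\item along a subsequence, $K_nwe^{u_n}\rightharpoonup\sum_{p\in S}8\pi(1+\alpha(p))\delta_p$ as measures, for some finite nonempty set $S\subset\Sigma^+$. In particular, $\lim_n\int K_nwe^{u_n}\in\Lambda$.
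\end{enumerate}
\end{theorem}

By a weak solution we mean that $u_n$ and $K_nwe^{u_n}$ are integrable and \eqref{eq} holds in distributions; this includes $H^1$ solutions. Theorem \ref{thm} contains \cite[Theorem 2.1]{DLR}, where $K_n$ and $f_n$ are assumed to converge in $C^{2,\alpha}$ and $C^{0,\alpha}$ respectively.

\begin{remark}
A solution of \eqref{mf} with $\lambda>0$ and $\int Kwe^u>0$ can be normalized so that $\int Kwe^u=\lambda$. It then solves \eqref{eq} with $f_n=\lambda/|\Sigma|$. If $\lambda$ stays in a compact subset of $(0,\infty)\setminus\Lambda$, alternatives (2) and (3) are impossible, so the normalized solutions are uniformly bounded.
\end{remark}

From now on the hypotheses of Theorem \ref{thm} are in force, and
\[
\rho_n=we^{u_n},\qquad \nu_n=K_n\rho_n,\qquad M_n=\int\rho_n .
\]

\subsection{Preliminaries on the Green function}

The function $G$ is symmetric and smooth off the diagonal (see \cite[Chapter 4]{Au}). In an isothermal chart, where $g=e^{\phi}|dz|^2$,
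\begin{equation}\label{green}
G(z,\zeta)=-\frac1{2\pi}\log|z-\zeta|+R(z,\zeta).
\end{equation}
Here $R$ is smooth, because $(\Delta_z+\Delta_\zeta)R=(e^{\phi(z)}+e^{\phi(\zeta)})/|\Sigma|$. In particular $G+\frac1{2\pi}\log d$ is bounded and $|\nabla_xG|\le C/d$. Writing $G*F=\int G(\cdot,y)F(y)\,dy$, H\"older's inequality gives
\begin{equation}\label{lin}
\|G*F\|_{L^\infty}\le C_s\|F\|_{L^s}\quad(s>1),\qquad
\|\nabla(G*F)\|_{L^\infty}\le C\|F\|_{L^3}.
\end{equation}
In an isothermal chart centered at any point $p$, \eqref{green} also gives
\begin{equation}\label{weight}
-h_m=2\alpha(p)\log|z|+\text{a smooth function}\qquad\text{near }z=0.
\end{equation}
As $\alpha_j>-1$, we can fix $q>1$ such that $w\in L^{q+\varepsilon}$ for some $\varepsilon>0$.

We need the following form of the inequality of Brezis and Merle \cite{BM}.

\begin{lemma}\label{lem:BM}
Let $s\ge1$, $\|F\|_{L^1}\le A$ and $\int_{B_p(2r)}|F|\le2\pi/s$. Then
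\[
\int_{B_p(r)}e^{s|G*F|}\le C(A,r,s).
\]
\end{lemma}

\begin{proof}
Let $D$ be the diameter of $\Sigma$, and take a probability measure $\sigma\ge\frac s{2\pi}|F|\one_{B_p(2r)}\,dV_g$. For $x\in B_p(r)$, Jensen's inequality yields
\[
s|G*F(x)|\le C+\int\log\frac D{d(x,y)}\,d\sigma(y)\le C+\log\int\frac D{d(x,y)}\,d\sigma(y).
\]
Now exponentiate and integrate in $x$.
\end{proof}

Green's representation formula for \eqref{eq} reads
\begin{equation}\label{rep}
u_n-\bar u_n=G*\nu_n-G*f_n .
\end{equation}
For fixed $n$, Lemma \ref{lem:BM} applies to $\nu_n$ on all small balls, so $e^{u_n}\in L^s$ for every finite $s$. Hence $\nu_n\in L^q$, and elliptic regularity shows that $u_n\in W^{2,q}\subset C^0\cap W^{1,2q}$ and $u_n\in C^1(\Sigma\setminus P)$. In particular, each $M_n$ is finite.

Finally, given a smooth vector field $X$ on $\Sigma$, define
\[
G_X(x,y)=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y),\qquad x\ne y.
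\]
In an isothermal chart we represent $X=X^1\partial_1+X^2\partial_2$ by $\xi=X^1+iX^2$, and we call $X$ \emph{conformal} where $\xi$ is holomorphic. Differentiating \eqref{green},
\begin{equation}\label{kernel}
G_X(z,\zeta)=-\frac1{2\pi}\re\frac{\xi(z)-\xi(\zeta)}{z-\zeta}+X(z)\cdot\nabla_zR+X(\zeta)\cdot\nabla_\zeta R .
\end{equation}
Covering the diagonal by finitely many coordinate discs, we read off two properties:
\begin{enumerate}[label=(G\arabic*),ref=(G\arabic*)]
\item\label{G1} $|G_X|\le C\|X\|_{C^1}$;
\item\label{G2} if $X$ is conformal near $p$, then $G_X$ extends smoothly to a neighborhood of $(p,p)$.
\end{enumerate}

\section{Boundedness and quantization of the mass}\label{sec:mass}

Theorem \ref{thm} rests on the next two propositions.

\begin{proposition}\label{prop:mass}
The sequence $M_n$ is bounded.
\end{proposition}

\begin{proposition}\label{prop:quant}
Suppose that $\rho_n\rightharpoonup\rho$ as measures, and let $\nu=K\rho$. Then $\nu(\{p\})\in\{0,\,8\pi(1+\alpha(p))\}$ for every $p\in\Sigma$.
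\end{proposition}

Both follow from one Pohozaev identity.

\begin{lemma}\label{lem:poh}
Let $X$ be a smooth vector field vanishing on $P$, and set
\[
b_n=\dive X-X\cdot\nabla h_m-X\cdot\nabla(G*f_n).
\]
Then $|b_n|\le C\|X\|_{C^1}$, and
\begin{equation}\label{poh}
\int\big(X\cdot\nabla K_n+b_nK_n\big)\rho_n=-\frac12\iint G_X(x,y)\,\nu_n(x)\nu_n(y).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $b_n$ follows from \eqref{lin} and $|\nabla h_m|\le C/d(\cdot,P)$. Now fix $n$. By \eqref{rep}, on $\Sigma\setminus P$ we have
\begin{equation}\label{div}
\dive(\nu_nX)=\big(X\cdot\nabla K_n+b_nK_n\big)\rho_n+\nu_n\,X\cdot\nabla(G*\nu_n).
\end{equation}
Near $p_j$ we have $|\nu_nX|=O(d(\cdot,p_j)^{1+2\alpha_j})$, with $1+2\alpha_j>-1$. This has two consequences. First, the flux of $\nu_nX$ through $\partial B_{p_j}(r)$ tends to $0$ with $r$. Second, $\nu_nX\in L^s$ for some $s>2$, so $\int|\nu_nX|(x)\,|\nabla_xG(x,y)|\,dx$ is bounded in $y$. We may therefore integrate \eqref{div} and use Fubini's theorem:
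\[
0=\int\big(X\cdot\nabla K_n+b_nK_n\big)\rho_n+\iint X(x)\cdot\nabla_xG(x,y)\,\nu_n(x)\nu_n(y).
\]
Symmetrizing the last integral in $x$ and $y$ gives \eqref{poh}.
\end{proof}

The next lemma says that, as a distribution, $\nu_n$ is much smaller than $M_n$.

\begin{lemma}\label{lem:log}
Let $L_n=\log(2+M_n)$. For every $\varphi\in C^2(\Sigma)$,
\[
\Big|\int\varphi\,\nu_n\Big|\le C\,L_n\,\|\varphi\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Let $v_n=\log(1+e^{u_n})>0$. By the chain rule and \eqref{eq},
\[
\Delta_g(u_n-v_n)=\frac{f_n-K_nwe^{u_n}}{1+e^{u_n}}-\frac{e^{u_n}|\nabla u_n|^2}{(1+e^{u_n})^2}\le|f_n|+|K_n|w .
\]
The left-hand side has integral zero, so its $L^1$ norm is at most $2\int(|f_n|+|K_n|w)\le C$. Since $\log w=-h_m$ has mean zero, Jensen's inequality gives
\[
\int v_n=\int\log(w+\rho_n)\le|\Sigma|\log\frac{\|w\|_{L^1}+M_n}{|\Sigma|}\le CL_n .
\]
It remains to insert these two bounds into
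\[
\int\varphi\,\nu_n=\int\varphi f_n-\int\varphi\,\Delta_g(u_n-v_n)-\int v_n\,\Delta_g\varphi .\qedhere
\]
\end{proof}

We now construct the vector field.

\begin{lemma}\label{lem:field}
There is a smooth vector field $X$ on $\Sigma$ that vanishes on $P$, is conformal near $\Gamma$, and satisfies $X\cdot\nabla K>0$ on $\Gamma$.
\end{lemma}

\begin{proof}
By \ref{H1}, a smooth function $\psi_0$ close to $K$ in $C^1$ satisfies $\nabla\psi_0\cdot\nabla K>0$ on $\Gamma$. Let $\Gamma^\delta$ be the open $\delta$-neighborhood of $\Gamma$, and let
\[
F_\delta=(\Delta_g\psi_0-c_\delta)\one_{\Sigma\setminus\Gamma^\delta},
\]
where the constant $c_\delta$ is chosen so that $\int F_\delta=0$. The compact $C^1$ curve $\Gamma$ has zero area. Hence $c_\delta\to0$ and $F_\delta\to\Delta_g\psi_0$ in $L^3$ as $\delta\to0$. By \eqref{lin}, the gradient of $\psi=-G*F_\delta$ tends uniformly to $\nabla\psi_0$. Fix $\delta$ so small that $\nabla\psi\cdot\nabla K>0$ on $\Gamma$.

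The function $\psi$ is harmonic in $\Gamma^\delta$ and has no critical points near $\Gamma$. There the field $\nabla\psi/|\nabla\psi|^2$ is conformal, since in an isothermal chart it is represented by $\xi=1/(2\partial_z\psi)$. Multiply it by a cut-off function equal to $1$ near $\Gamma$. By \ref{H2}, the support of the cut-off can be taken disjoint from $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
We use \eqref{poh} with the field $X$ of Lemma \ref{lem:field}. The functions $b_n$ are uniformly bounded, $K_n\to K$ in $C^1$, and $K=0$ on $\Gamma$. So there is an open set $U\supset\Gamma$ in which $X$ is conformal and $X\cdot\nabla K_n+b_nK_n\ge c>0$ for all large $n$. Take $\chi\in C^\infty(\Sigma;[0,1])$ with $\chi=0$ near $\Gamma$ and $\chi=1$ near $\Sigma\setminus U$. (If $\Gamma=\emptyset$, take $X=0$, $U=\emptyset$ and $\chi=1$.) Then
\begin{equation}\label{lower}
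X\cdot\nabla K_n+b_nK_n\ge c-C\chi\qquad\text{in }\Sigma .
\end{equation}

On the support of $\chi$, for large $n$, the function $K_n$ has the sign of $K$ and is bounded away from zero. As $\chi\sign K$ is smooth, Lemma \ref{lem:log} gives
\begin{equation}\label{away}
\int\chi\rho_n\le C\int\chi|\nu_n|=C\int(\chi\sign K)\,\nu_n\le CL_n .
\end{equation}

Next, split the kernel as
\[
G_X=\chi(x)\chi(y)\,G_X+\Phi,\qquad\Phi=\big(1-\chi(x)\chi(y)\big)G_X .
\]
By \ref{G1} and \eqref{away}, the first term contributes at most $CL_n^2$ to the right-hand side of \eqref{poh}. The function $\Phi$ is smooth on all of $\Sigma\times\Sigma$. Indeed, near a diagonal point $(p,p)$ it is smooth by \ref{G2} if $p\in U$, and it vanishes if $p\notin U$. Applying Lemma \ref{lem:log} once in each variable,
\[
\Big|\iint\Phi(x,y)\,\nu_n(x)\nu_n(y)\Big|\le CL_n\Big\|\int\Phi(\cdot,y)\nu_n(y)\,dy\Big\|_{C^2}\le CL_n^2\,\|\Phi\|_{C^4}.
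\]
Together with \eqref{poh}, \eqref{lower} and \eqref{away}, this shows that
\[
cM_n\le CL_n+CL_n^2\le C\log^2(2+M_n)
\]
for large $n$. Hence $M_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
Take an isothermal chart centered at $p$ and containing no point of $P\setminus\{p\}$. For small $r<1/4$ let
\[
D_r=\{|z|<r\},\qquad A_r=\{r\le|z|\le\sqrt r\}.
\]
Fix a smooth function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $X$ be the field represented by $\xi=\eta(|z|/r)\,z$, extended by zero. It vanishes on $P$ and outside $D_r\cup A_r$. Moreover $|X|\le Cr$ and $\|X\|_{C^1}\le C$; in this proof constants do not depend on $r$.

In $D_r$ we have $\dive X=2+O(r)$ and, by \eqref{weight}, $-X\cdot\nabla h_m=2\alpha(p)+O(r)$. Hence, on $\Sigma$,
\[
|X\cdot\nabla K_n|+\big|b_n-2(1+\alpha(p))\one_{D_r}\big|\le C(r+\one_{A_r}).
\]
Similarly,
\[
\Big|G_X(x,y)+\frac1{2\pi}\one_{D_r}(x)\one_{D_r}(y)\Big|\le C\big(\sqrt r+\one_{A_r}(x)+\one_{A_r}(y)\big).
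\]
Indeed, if $x$ or $y$ lies in $A_r$ this follows from \ref{G1}, and if both lie in $D_r$ it follows from \eqref{kernel}. In the remaining cases, either $X$ vanishes at both points, or $d(x,y)\ge c\sqrt r$ and so $|G_X|\le Cr/\sqrt r$.

Insert these estimates into \eqref{poh}. Since $M_n\le C$, we get
\[
\bigg|2(1+\alpha(p))\int_{D_r}\nu_n-\frac1{4\pi}\Big(\int_{D_r}\nu_n\Big)^2\bigg|\le C\Big(\sqrt r+\int_{A_r}\rho_n\Big).
\]
For all but countably many $r$ we have $\rho(\partial D_r)=0$, and then $\int_{D_r}\nu_n\to\nu(D_r)$. Also $\limsup_n\int_{A_r}\rho_n\le\rho(A_r)\le\rho(\{0<|z|\le\sqrt r\})$, which tends to $0$ with $r$. Letting first $n\to\infty$ and then $r\to0$, we find that $\beta=\nu(\{p\})$ satisfies $\beta^2=8\pi(1+\alpha(p))\beta$.
\end{proof}

\section{Conclusion of the proof of the main result}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that (1) fails. By Proposition \ref{prop:mass}, we can pass to a subsequence with $\|u_n\|_{L^\infty}\to\infty$ and $\rho_n\rightharpoonup\rho$. Then $\nu_n\rightharpoonup\nu=K\rho$ and $|\nu_n|\rightharpoonup|K|\rho=|\nu|$. Let $S$ be the set of atoms of $\nu$. By Proposition \ref{prop:quant}, each $p\in S$ has mass $8\pi(1+\alpha(p))>0$, so $S$ is a finite subset of $\Sigma^+$.

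If $p\notin S$ and $s\ge1$, there is $r>0$ such that $\int_{B_p(2r)}|\nu_n|\le2\pi/s$ for large $n$. By \eqref{rep} and Lemma \ref{lem:BM}, $e^{u_n-\bar u_n}$ is therefore bounded in $L^s_{loc}(\Sigma\setminus S)$ for every finite $s$. By H\"older's inequality,
\begin{equation}\label{loc}
e^{-\bar u_n}\rho_n\quad\text{is bounded in }L^q_{loc}(\Sigma\setminus S).
\end{equation}

\medskip
\noindent\textbf{Case 1:} $S=\emptyset$. Since $\bar u_n$ is the mean of $\log\rho_n$, Jensen's inequality gives $\bar u_n\le\log(M_n/|\Sigma|)\le C$. By \eqref{loc}, $\nu_n$ is bounded in $L^q(\Sigma)$. By \eqref{lin} and \eqref{rep}, $u_n-\bar u_n$ is then bounded in $L^\infty(\Sigma)$. As $\|u_n\|_{L^\infty}\to\infty$, we must have $\bar u_n\to-\infty$, and (2) holds.

\medskip
\noindent\textbf{Case 2:} $S\ne\emptyset$. Fix $p\in S$ and a ball $B=B_p(2r)$ with closure in $\Sigma^+$, so that $\nu_n\ge0$ in $B$ for large $n$. Recall that $G$ is bounded from below and that $\|\nu_n\|_{L^1}\le C$. With $G^+=\max\{G,0\}$, formula \eqref{rep} gives
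\[
u_n(x)-\bar u_n\ge\int_BG^+(x,y)\,|\nu_n(y)|\,dy-C,\qquad x\in B_p(r).
\]
The function $\one_BG^+(x,\cdot)$ is nonnegative and lower semicontinuous. Hence, for $x\in B_p(r)\setminus\{p\}$,
\[
\liminf_n\big(u_n(x)-\bar u_n\big)\ge\nu(\{p\})\,G(x,p)-C\ge-4(1+\alpha(p))\log d(x,p)-C .
\]
By \eqref{weight} and Fatou's lemma, for small $r$,
\[
\liminf_ne^{-\bar u_n}M_n\ge c\int_{B_p(r)}d(x,p)^{-4-2\alpha(p)}\,dx=+\infty,
\]
because $\alpha(p)>-1$. Since $M_n$ is bounded, $\bar u_n\to-\infty$. Now \eqref{loc} shows that $\rho$ vanishes outside $S$. Therefore $\nu=\sum_{p\in S}8\pi(1+\alpha(p))\delta_p$, which is (3).
\end{proof}

\end{document}
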